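# Inner products in absolute-valued algebras. Central elements and the identities $(x^p,x^q,x^r)=0$

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $A\neq0$ be a real algebra, with no assumption of associativity, of a unit or of finite dimension. Each $a\in A$ determines two operators

$$L_a:x\mapsto ax\qquad\text{and}\qquad R_a:x\mapsto xa,$$

and $a$ is called *central* when they coincide. The algebra is *absolute-valued* if it carries a norm with $\|xy\|=\|x\|\,\|y\|$. It is *pre-Hilbert* if this norm comes from an inner product. We write $(x,y,z)=(xy)z-x(yz)$.

Albert [A 47] proved in 1947 that the finite-dimensional absolute-valued algebras are isotopes of $\mathbb R,\mathbb C,\mathbb H$ or $\mathbb O$, so that they are pre-Hilbert. In 1960 Urbanik and Wright [UW 60] showed that a unit, or commutativity, forces finite dimension. They also gave an infinite-dimensional example. Their construction works in every $\ell_p$, $1\le p<\infty$: one puts $e_ie_j=e_{\sigma(i,j)}$ with $\sigma$ injective. An absolute-valued algebra therefore need not be pre-Hilbert, and finding an inner product is the first step in many structure theorems (see [Rod 04], [CR 14]).

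Rodríguez [Rod 92] obtained an inner product when there is a left unit, and El-Mallah [Elm 90] when there is a nonzero central idempotent. The case of a central algebraic element is treated in [Mo], where it is conjectured that *every absolute-valued algebra with a nonzero central element is pre-Hilbert*.

The same difficulty arises for the eight identities $(x^p,x^q,x^r)=0$, $p,q,r\in\{1,2\}$. El-Mallah [Elm 83, 87] determined the pre-Hilbert absolute-valued algebras satisfying $(x,x,x)=0$. The hypothesis on the norm was removed only in 2026, by Ramírez [Ra 26]. The other seven identities have been studied under additional assumptions, such as a central idempotent, a left unit, finite dimension or an inner product ([ChR 08], [ChRR], [DDR 16]).

We prove the conjecture on central elements, and we obtain the inner product for all eight identities. The conjecture follows from a more general statement, in which any relation between a left and a right multiplication is allowed (Theorems **2.4** and **2.7**).

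**Theorem.** *Let $A$ be an absolute-valued algebra which is not pre-Hilbert. Then, for all nonzero $a,b\in A$, the operators $L_a$ and $R_b$ freely generate a free associative algebra. In particular, every absolute-valued algebra with a nonzero central element is pre-Hilbert.*

For the identities a second argument is needed, because no idempotent is available at which to linearize (Theorem **3.9**).

**Theorem.** *Every absolute-valued algebra satisfying $(x^p,x^q,x^r)=0$, for fixed $p,q,r\in\{1,2\}$, is pre-Hilbert. The same holds for every identity $a(x)b(x)=x\,d(x)$ in which $a,b,d$ are monomials and $\deg a\ge2$.*

Neither theorem can have finite dimension as its conclusion (Example **2.8**, Remark **3.13**). We do obtain the following classification (Theorem **3.12**).

**Theorem.** *The absolute-valued algebras satisfying $(x,x^2,x)=(x^2,x^2,x^2)=0$ are, up to isomorphism, $\mathbb R,\mathbb C,\mathbb H,\mathbb O$, the para-Hurwitz algebras $\overset{*}{\mathbb C},\overset{*}{\mathbb H},\overset{*}{\mathbb O}$, and the algebra $\mathbb P$ of pseudo-octonions.*

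Both identities are formal consequences of $(x,x,x)=0$, so this contains the theorem of Ramírez. It also covers the pair $(x,x^2,x)=(x^2,y,x^2)=0$, which was proposed in dimension $8$ in [ChRR] and studied for pre-Hilbert algebras in [DDR 16].

The paper has three sections. The first collects the prerequisites. The second compares left and right multiplications and describes all absolute-valued algebras with a central element. The third deals with identities and ends with the classification. In both main proofs we show that the norm is uniformly convex, then that it is equivalent to an inner product norm, and finally that it is one.

## 1. Generalities and prerequisites

Throughout, $A$ is an absolute-valued real algebra. It is not assumed to be complete.

### 1.1. Absolute-valued algebras

**Definitions and notations 1.1.**

1. $BL(A)$ is the algebra of bounded linear operators on $A$, and $I$ is its unit.

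2. A *support functional* at $u\ne0$ is a linear form $\varphi$ of norm one with $\varphi(u)=\|u\|$. If $\|u\|=\|v\|=1$ and $\chi$ is a support functional at $uv$, then $\chi\circ R_v$ and $\chi\circ L_u$ are support functionals at $u$ and $v$. Conversely, by the Hahn–Banach theorem, every support functional at $u$ has the form $\chi\circ R_v$ for such a $\chi$.

3. We put $(x|y)=\frac14(\|x+y\|^2-\|x-y\|^2)$. A subspace is *Euclidean* if $(\cdot|\cdot)$ is an inner product on it.

4. For a real function $G$ we put
$$\Delta_G(z,y)=\tfrac12\big(G(z+y)+G(z-y)\big)-G(z).$$
When $G=\|\cdot\|^2$ we simply write $\Delta$. Then $\Delta(z,y)\ge0$, with equality if and only if $\|z\pm y\|=\|z\|$.

5. *Monomials* are nonassociative words, in one variable $x$ unless otherwise stated. A monomial $m$ satisfies $\|m(x)\|=\|x\|^{\deg m}$. Its derivative $m'_x\in BL(A)$ at the point $x$ equals $I$ in degree one, and
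$$(m_1m_2)'_x\,y=\big((m_1)'_x\,y\big)\,m_2(x)+m_1(x)\,\big((m_2)'_x\,y\big).\qquad\square$$

**Note 1.2.** The opposite algebra of $A$ is absolute-valued. So are the completion of $A$ and the normed ultrapower $A_{\mathcal U}$ over a free ultrafilter on $\mathbb N$. These two contain $A$ and satisfy the same identities. If $A_{\mathcal U}$ is strictly convex, then $A$ is uniformly convex. Ultrapowers of absolute-valued algebras were used earlier in [KRR 97]. $\square$

We shall use two known results.

**Theorem 1.3** (Schoenberg [Sc 52]). *A real normed space in which $\|p+p'\|^2+\|p-p'\|^2\ge4$ for all unit vectors $p,p'$ is an inner product space.* $\square$

**Theorem 1.4** (El-Mallah; see [CR 14], Theorem 2.8.82). *The pre-Hilbert absolute-valued algebras satisfying $(x,x,x)=0$ are, up to isomorphism, $\mathbb R,\mathbb C,\mathbb H,\mathbb O,\overset{*}{\mathbb C},\overset{*}{\mathbb H},\overset{*}{\mathbb O}$ and $\mathbb P$. The star indicates the product $\bar x\,\bar y$.* $\square$

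### 1.2. Elements with two factorizations

**Definition 1.5.** A two-dimensional subspace $P$ of $A$ is a *symmetric plane* if there is a linear isometry $\theta:P\to A$ with $p\,\theta(p')=p'\,\theta(p)$ for all $p,p'\in P$. $\square$

The next lemma adapts the argument of Urbanik and Wright [UW 60] for commuting elements.

**Lemma 1.6.** *Every symmetric plane is Euclidean. Moreover, let $a,b,c,d$ be unit vectors with $ab=cd$.*

1. *If $a$ and $c$ are linearly independent, they span a symmetric plane.*
2. *If $A$ is strictly convex, then $ad+cb=2(a|c)\,ab$. In particular, commuting unit vectors $p,p'$ with $(p|p')=0$ satisfy $p'^2=-p^2$.*

**Proof.** On a symmetric plane, $p*p'=p\,\theta(p')$ is bilinear and symmetric, and $\|p*p'\|=\|p\|\,\|p'\|$. For unit vectors this gives
$$4=\|(p+p')*(p+p')-(p-p')*(p-p')\|\le\|p+p'\|^2+\|p-p'\|^2,$$
and Theorem **1.3** applies.

1. Define $\theta$ by $\theta(a)=d$ and $\theta(c)=b$. Since $a\theta(c)=c\theta(a)$, the map $*$ is symmetric. The equality $a\,\theta(p)=p\,d$ shows that $\theta$ is an isometry.

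2. If $c=\pm a$, then $d=\pm b$ and the formula is clear. Otherwise, complete $a$ to an orthonormal basis $a,a'$ of the plane. We have $\|a*a-a'*a'\|=\|a+a'\|\,\|a-a'\|=2$, so $a'*a'=-a*a$ by strict convexity. Writing $c=\gamma a+\gamma'a'$, we get
$$ad+cb=a*a+c*c=2\gamma^2\,a*a+2\gamma\gamma'\,a*a'=2\gamma\,ab.\qquad\square$$

### 1.3. Long products

In this paragraph $e$ is a fixed unit vector, $\varepsilon_1,\varepsilon_2,\dots$ are independent uniform random signs, and $\mathbb E$ denotes expectation. The first lemma is an instance of the tensor power trick.

**Lemma 1.7.** *If $\|y\|^2\le q(y)$ on $A$ for some continuous quadratic form $q$, then $A$ is pre-Hilbert.*

**Proof.** There is $C$ with $\|\cdot\|^2\le q\le C\|\cdot\|^2$. Given $x,y\in A$, put
$$\sigma=\tfrac12(\|x+y\|^2+\|x-y\|^2),\qquad\tau=\|x\|^2+\|y\|^2.$$
Expand
$$Z=L_{x+\varepsilon_ny}\cdots L_{x+\varepsilon_1y}\,e=\sum_{S\subseteq\{1,\dots,n\}}\Big(\prod_{i\in S}\varepsilon_i\Big)z_S,\qquad \|z_S\|=\|x\|^{n-|S|}\|y\|^{|S|}.$$
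Then $\mathbb E\|Z\|^2=\sigma^n$, $\sum\|z_S\|^2=\tau^n$ and $\mathbb E\,q(Z)=\sum q(z_S)$. Hence $C^{-1}\tau^n\le\sigma^n\le C\tau^n$ for every $n$. So $\sigma=\tau$, which is the parallelogram law. $\square$

The second lemma builds finite trees in the sense of James [Jam 72], viewed as martingales as in [Pi 75].

**Lemma 1.8.** *Suppose that $A$ is not uniformly convex. Then there is $\kappa>0$ with the following property. For every bounded real function $G$ on the closed unit ball and every $\delta>0$, there are $z,y$ such that*
$$\|z\pm y\|\le1,\qquad\|y\|\ge\kappa,\qquad\Delta_G(z,y)<\delta.$$

**Proof.** There is $\kappa>0$ such that, for every $n$, we can find $x,h$ with $\|x\pm h\|=1$, $\|h\|\ge2\kappa$ and $\|x\|^n\ge\frac12$. Put
$$Z_t=L_x^{\,n-t}L_{x+\varepsilon_th}\cdots L_{x+\varepsilon_1h}\,e,\qquad Y_t=L_x^{\,n-t}L_hL_{x+\varepsilon_{t-1}h}\cdots L_{x+\varepsilon_1h}\,e.$$
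For $1\le t\le n$ we have $Z_t=Z_{t-1}+\varepsilon_tY_t$, $\|Z_t\|\le1$ and $\|Y_t\|\ge\kappa$. Neither $Z_{t-1}$ nor $Y_t$ depends on $\varepsilon_t$. Therefore
$$\sum_{t=1}^n\mathbb E\,\Delta_G(Z_{t-1},Y_t)=\mathbb E\,G(Z_n)-G(Z_0)\le2\sup|G|.$$
For large $n$, some value of some $\Delta_G(Z_{t-1},Y_t)$ is less than $\delta$. $\square$

## 2. Left and right multiplications

### 2.1. Two inequalities

The first inequality says that products $h_iv_i$ can cancel a product $uk$ only if the norm is curved at $u$ in the directions $h_i$.

**Lemma 2.1.** *Let $n\ge1$ and $0<\varepsilon\le1$. There is a constant $C=C(n,\varepsilon)$ such that*
$$\Big\|uk+\sum_{i=1}^nh_iv_i\Big\|\ \ge\ (1-\varepsilon)\|u\|\,\|k\|-C\sum_{i=1}^n\Delta(u,h_i)^{1/2}$$
*for all $u,k,h_i,v_i\in A$ with $\|v_i\|\le1$.*

**Proof.** We may assume $u,k\ne0$. Put $k_0=k/\|k\|$ and $M=n/\varepsilon$. Choose $s\in\mathbb R^n$ maximizing
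$$\Big\|k_0+\sum s_iv_i\Big\|-M\sum s_i^2,$$
and put $k'=k_0+\sum s_iv_i$. Comparison with $s=0$ gives $\|k'\|\ge1$ and $M\sum s_i^2\le\sum|s_i|$. By the Cauchy–Schwarz inequality $\sum|s_i|\le\varepsilon$. Hence $\|k'-k_0\|\le\varepsilon$ and $\|k'\|\le2$.

Let $\chi$ be a support functional at $uk'$. Then
$$\chi(uk)\ge(1-\varepsilon)\|u\|\,\|k\|.\tag{2.1}$$

Fix $i$, and write $h=h_i$, $v=v_i$ and $\ell=2Ms_i$, so that $|\ell|\le2n$. By maximality,
$$\|k'+tv\|\le\|k'\|+\ell t+Mt^2\qquad(t\in\mathbb R).$$
Define $\mu,\nu$ by $\|u\pm h\|=\mu\pm\nu$. Averaging the two inequalities
$$\chi\big((u\pm h)(k'\pm tv)\big)\le(\mu\pm\nu)\big(\|k'\|\pm\ell t+Mt^2\big),$$
we obtain
$$t\big(\chi(hv)-\nu\ell\big)\le(\mu-\|u\|)\|k'\|+\mu Mt^2\qquad(t\in\mathbb R).$$
The discriminant of this quadratic gives $(\chi(hv)-\nu\ell)^2\le8M\mu(\mu-\|u\|)$.

Now $\mu\ge\|u\|$ and $\Delta(u,h)=\mu^2+\nu^2-\|u\|^2$. So both $\nu^2$ and $\mu(\mu-\|u\|)$ are at most $\Delta(u,h)$, and
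$$|\chi(hv)|\le(2n+\sqrt{8M})\,\Delta(u,h)^{1/2}.$$
Together with (2.1), this proves the lemma. $\square$

**Lemma 2.2.** *Suppose that $A$ is uniformly convex, and let $u,v$ be unit vectors. There are a constant $C$ and a continuous quadratic form $q$ on $A\times A$ such that*
$$\|h\|^2\le C\,\|hv+uk\|^2+q(h,k)\qquad(h,k\in A).$$

**Proof.** Let $\chi$ be a support functional at $uv$. Put $\varphi=\chi\circ R_v$, $\psi=\chi\circ L_u$ and
$$B(h,k)=\chi(hk)-\varphi(h)\psi(k),\qquad r=hv+uk,\qquad\delta=\operatorname{dist}(h,\mathbb Ru).$$
Since $B(u,\cdot)=B(\cdot,v)=0$, the quantities $B(h,k)$, $r$ and $\delta$ are unchanged by the substitutions
$$(h,k)\mapsto(h-\lambda u,\ k+\lambda v),\qquad\lambda\in\mathbb R.\tag{2.2}$$
By uniform convexity we can choose $0<\eta\le1$ such that $\|p\|,\|p'\|\le1+\eta$ and $\|p+p'\|\ge2-6\eta$ imply $\|p-p'\|\le\frac14$. We claim that
$$\delta^2\le2B(h,k)+9\eta^{-2}\|r\|^2.\tag{2.3}$$
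This is clear if $\delta=0$. For $\delta>0$ we distinguish two cases.

**First case:** $\|r\|>\eta\delta$. Using (2.2), assume $\|h\|=\delta$. Then $\|k\|\le\delta+\|r\|$, so $|B(h,k)|\le2\|h\|\,\|k\|\le4\eta^{-2}\|r\|^2$. This gives (2.3).

**Second case:** $\|r\|\le\eta\delta$. As $\lambda$ runs over $\mathbb R$, the unit vector in the direction of $h-\lambda u$ moves continuously from $u$ to $-u$. After applying (2.2) and rescaling $(h,k)$, we may therefore assume
$$\|h\|=1,\qquad\|u+h\|=\|u-h\|=:\alpha\le2.$$
Then $\delta\le1$, $\|r\|\le\eta$ and $\|k\|\le1+\eta$. Since $(u\pm h)v=u(v\mp k)\pm r$, both $\|v+k\|$ and $\|v-k\|$ are within $\eta$ of $\alpha$. The equality
$$(u+h)(v-k)-(u-h)(v+k)=4hv-2r$$
gives $2\alpha(\alpha+\eta)\ge4-2\eta$, and so $\alpha^2\ge2-3\eta$. Consequently
$$\|uv+hk\|=\|(u+h)(v+k)-r\|\ge\alpha(\alpha-\eta)-\eta\ge2-6\eta.$$
Thus $\|hk-uv\|\le\frac14$ and $\chi(hk)\ge\frac34$. Also $\varphi(h)+\psi(k)=\chi(r)$, so $\varphi(h)\psi(k)\le\eta^2/4\le\frac14$. Hence $2B(h,k)\ge1\ge\delta^2$, and (2.3) holds again.

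Finally $\|h\|\le2\delta+|\varphi(h)|$, so $\|h\|^2\le8\delta^2+2\varphi(h)^2$. We may take $q(h,k)=16B(h,k)+2\varphi(h)^2$. $\square$

### 2.2. The freeness theorem

**Proposition 2.3.** *Suppose that $A$ is not pre-Hilbert. Then $BL(A)$ has a two-sided ideal $\mathcal I$, not containing $I$, such that for all nonzero $u,v\in A$ and all $S,T\in BL(A)$,*
$$L_uS+R_vT\in\mathcal I\ \Longrightarrow\ S,T\in\mathcal I.\tag{2.4}$$

**Proof.** It suffices to check (2.4) for unit vectors $u,v$. Write $K=L_uS+R_vT$. For both ideals defined below, membership of an operator $T$ depends only on the function $y\mapsto\|Ty\|$. Since $L_u$ and $R_v$ are isometries, it is enough to show that *one* of $S,T$ lies in $\mathcal I$ when $K$ does.

**First case:** $A$ is uniformly convex. Let $\mathcal I$ consist of the operators $T$ such that $\|Ty\|^2\le q(y)$ on $A$ for some continuous quadratic form $q$. This is an ideal, and $I\notin\mathcal I$ by Lemma **1.7**. If $K\in\mathcal I$, then Lemma **2.2** with $h=Ty$ and $k=Sy$ shows that $T\in\mathcal I$.

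**Second case:** $A$ is not uniformly convex. We use a version of Beauzamy's uniformly convexifying operators [Be 76]. Let $\mathcal I$ consist of the operators $T$ such that, for every $\varepsilon>0$, there is a bounded function $G$ on the unit ball with
$$\|Ty\|\le\varepsilon+\Delta_G(z,y)\qquad\text{whenever }\|z\pm y\|\le1.$$
Adding and rescaling the functions $G$ shows that $\mathcal I$ is a left ideal. Composing them with operators of norm at most one shows that it is a right ideal. By Lemma **1.8**, $I\notin\mathcal I$.

Let $K\in\mathcal I$. After rescaling, $\|T\|\le\frac14$. Put $G(z)=\|u+Tz\|^2$. For $\|z\pm y\|\le1$, apply Lemma **2.1** at the point $u+Tz$, with $n=1$ and $\varepsilon=\frac13$. It gives
$$\tfrac12\|Sy\|-C\,\Delta_G(z,y)^{1/2}\le\|(u+Tz)(Sy)+(Ty)v\|\le\|Ky\|+\tfrac14\|Sy\|.$$
Hence, for every $\varepsilon>0$,
$$\|Sy\|\le4\|Ky\|+\varepsilon+4C^2\varepsilon^{-1}\Delta_G(z,y).$$
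So $S\in\mathcal I$. $\square$

The passage from (2.4) to freeness is a variant of Jategaonkar's lemma [Jat 69].

**Theorem 2.4.** *Suppose that $A$ is not pre-Hilbert, and let $a,b\in A$ be nonzero. Then $f(L_a,R_b)\ne0$ for every nonzero real polynomial $f$ in two noncommuting variables $X,Y$.*

**Proof.** Let $\mathcal I$ be as in Proposition **2.3**. We show that $f(L_a,R_b)\in\mathcal I$ implies $f=0$.

Assume first that no word occurring in $f$ is a proper prefix of another, and argue by induction on the degree. If the empty word occurs, then $f$ is a nonzero constant, which contradicts $I\notin\mathcal I$. Otherwise $f=Xf_1+Yf_2$, where $f_1$ and $f_2$ have the same property and lower degree. By (2.4) and induction, $f_1=f_2=0$.

Now let $f$ be arbitrary, of degree at most $n$, and consider $fYX^n$. Its value also lies in $\mathcal I$. Let $w,w'$ be words with $|w|<|w'|\le n$. The letter in position $|w'|+1$ is $X$ in $wYX^n$, and it is $Y$ in $w'YX^n$. So the first word is not a prefix of the second. The preceding case gives $fYX^n=0$, and hence $f=0$. $\square$

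**Corollary 2.5.** *Let $a,b\in A$ be nonzero. Each of the following conditions implies that $A$ is pre-Hilbert.*

1. *$ax=xb$ for all $x\in A$.*
2. *$(a,x,b)=0$ for all $x\in A$.*
3. *$Ab$ is contained in the closure of $aA$.*

**Proof.** The first two conditions say that $L_a=R_b$ and that $L_aR_b=R_bL_a$. For the third, we may assume that $A$ is complete. Then $aA$ is closed, so $R_b=L_aS$ for some $S\in BL(A)$. If $A$ were not pre-Hilbert, (2.4) would give $I\in\mathcal I$. $\square$

**Corollary 2.6.** *Suppose that $A$ has a nonzero idempotent $e$ and satisfies an identity $m_1=m_2$, where $m_1,m_2$ are distinct monomials in any number of variables. Then $A$ is pre-Hilbert.*

**Proof.** Give each occurrence of a variable an address, which is a word in $X,Y$. Starting from the outermost product, write $Y$ on entering a left factor and $X$ on entering a right factor. The partial derivative of a monomial with respect to $x_i$ at $(e,\dots,e)$ is the sum of the addresses of $x_i$, evaluated at $(L_e,R_e)$.

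A monomial is determined by the addresses of its variables. So, for some $i$, differentiating $m_1=m_2$ yields a nontrivial relation between $L_e$ and $R_e$. $\square$

### 2.3. Algebras with a central element

Let $H=\mathbb Ra\oplus H_0$ be an orthogonal decomposition of a real inner product space, with $\|a\|=1$. Let $T:H\to H$ be a linear isometry, not necessarily onto. Let $\wedge:H_0\times H_0\to H$ be an alternating bilinear map such that
$$\|x\wedge y\|^2=\|x\|^2\|y\|^2-(x|y)^2,\qquad x\wedge y\perp Ta,\ Tx,\ Ty.\tag{2.5}$$
We denote by $H(T,\wedge)$ the space $H$ with the product
$$(\alpha a+x)(\beta a+y)=T\big((\alpha\beta-(x|y))a+\alpha y+\beta x\big)+x\wedge y.\tag{2.6}$$
Products of this kind go back to Urbanik [Ur 61].

**Theorem 2.7.** *Every absolute-valued algebra with a nonzero central element is pre-Hilbert. These algebras are exactly the algebras $H(T,\wedge)$.*

**Proof.** Let $a$ be central, with $\|a\|=1$. By Corollary **2.5**, $A$ is pre-Hilbert. For $x\perp a$, Lemma **1.6** gives $x^2=-\|x\|^2a^2$. Hence the product has the form (2.6), with $T=L_a$ and $x\wedge y=\frac12(xy-yx)$.

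For any product of the form (2.6), the element $a$ is central, and multiplicativity of the norm is equivalent to
$$\|x\wedge y\|^2+2\big((\alpha\beta-(x|y))Ta+\alpha Ty+\beta Tx\ \big|\ x\wedge y\big)=\|x\|^2\|y\|^2-(x|y)^2$$
for all $\alpha,\beta\in\mathbb R$ and $x,y\in H_0$. Comparing coefficients in $\alpha$ and $\beta$ shows that this is (2.5). $\square$

**Example 2.8.** Take $H=\ell_2$, $a=e_1$ and $Te_i=e_{2i}$. Let $\wedge$ be given by a linear isometry from the Hilbertian exterior square of $a^\perp$ into $T(H)^\perp$. Then (2.5) holds. The vectors $L_a^{\,n}a$ are orthonormal, so the central element $a$ generates an infinite-dimensional subalgebra. Thus a central element need not be algebraic. $\square$

## 3. Absolute-valued algebras satisfying an identity

We consider the following identities, in which $a,b,d,m$ are monomials:

- **(I)** $a(x)\,b(x)=x\,d(x)$, with $\deg a\ge2$;
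- **(II)** $(x^2,x,m(x))=0$;
- **(III)** $(x^2,x^2,x^2)=0$.

Each of them has the form
$$a(x)\,b(x)=c(x)\,d(x),\qquad c\text{ a proper subword of }a.\tag{3.1}$$
The pair $(a,c)$ is respectively $(a,x)$, $(x^2x,\,x^2)$ and $(x^2x^2,\,x^2)$. If (3.1) holds in $A$, taking norms shows that its two sides have the same degree.

### 3.1. Segments on the unit sphere

For a unit vector $u$, put
$$W(u)=\{w\in A:\ \|u\pm\varepsilon w\|\le1\text{ for some }\varepsilon>0\},\qquad F(u)=\mathbb Ru+W(u).$$
By convexity, $W(u)$ is a linear subspace, and $\|u+tw\|=1$ for $w\in W(u)$ and small $t$. Every support functional at $u$ vanishes on $W(u)$. The space $A$ is strictly convex if and only if all the $W(u)$ are zero.

**Lemma 3.1.** *For unit vectors $u,v$, the sets $W(u)F(v)$ and $F(u)W(v)$ are contained in $W(uv)$. Hence, for every monomial $m$, every $\lambda\in\mathbb R$ and every $w\in W(u)$,*
$$m(\lambda u+w)\in\lambda^{\deg m}\,m(u)+W(m(u)).$$

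**Proof.** Let $w\in W(u)$ and $w'\in W(v)$. Clearly $wv$ and $uw'$ lie in $W(uv)$. So does $ww'$, because $uv\pm\varepsilon^2ww'$ is the midpoint of $(u+\varepsilon w)(v\pm\varepsilon w')$ and $(u-\varepsilon w)(v\mp\varepsilon w')$. The last assertion follows by induction on the degree. $\square$

**Definition 3.2.** A Euclidean plane $P\subseteq A$ is *rigid* if the following holds for every unit vector $u\in A$, every support functional $\varphi$ at $u$, and every unit vector $p\in P\cap F(u)$:
$$\varphi(p')=(p'|p)\,\varphi(p)\qquad\text{for all }p'\in P.\qquad\square$$

**Lemma 3.3.**

1. *Every symmetric plane is rigid.*
2. *If $P$ is a plane, $\|z\|=1$ and $Pz$ is rigid, then $P$ is rigid.*

**Proof.** Let $u,\varphi,p$ be as in Definition **3.2**.

1. Write $p=\lambda u+w$ with $w\in W(u)$, and let $p'\in P$ be orthogonal to $p$. We must show that $\varphi(p')=0$. Choose $\chi$ of norm one with $\chi\circ R_{\theta(p)}=\varphi$.

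   For small $t$ we have $\varphi(u+tw)=\|u+tw\|=1$, so $\chi\circ L_{u+tw}$ is a support functional at $\theta(p)$. Since the plane $\theta(P)$ is Euclidean, this functional vanishes at $\theta(p')$. Thus $\chi(u\,\theta(p'))=\chi(w\,\theta(p'))=0$, and
$$\varphi(p')=\chi(p'\,\theta(p))=\chi(p\,\theta(p'))=0.$$

2. The isometry $R_z$ shows that $P$ is Euclidean. We have $pz\in F(uz)$, and $\varphi=\chi\circ R_z$ for some support functional $\chi$ at $uz$. It remains to apply the rigidity of $Pz$. $\square$

**Lemma 3.4.** *Suppose that $A$ satisfies (3.1) and is not strictly convex. Then, for every $x\ne0$, the vectors $a(x),c(x)$ form an orthogonal basis of a rigid plane.*

**Proof.** For a unit vector $x$, put $\gamma(x)=(a(x)|c(x))$. By Lemmas **1.6** and **3.3**, either $c(x)=\pm a(x)$, or these two vectors span a rigid plane. In both cases $|\gamma(x)|\le1$, and it suffices to prove that $\gamma=0$. Write $i=\deg a$ and $j=\deg c<i$.

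First let $u$ be a unit vector for which there is a nonzero $w\in W(u)$. Let $\varphi$ be a support functional at $a(u)$, and put $z=\lambda u+w$. By Lemma **3.1**, $a(z)\in F(a(u))$ and $\varphi(a(z))=\lambda^i$. Rigidity gives
$$\varphi(c(z))=\gamma(z/\|z\|)\,\|z\|^{j-i}\,\lambda^i,$$
and this is trivially true as well when $a(z)$ and $c(z)$ are dependent.

The left side is a polynomial in $\lambda$ of degree at most $j$. The right side is $O(\lambda^i)$ as $\lambda\to0$. So the polynomial is zero, and $\gamma(z/\|z\|)=0$ for $\lambda\neq0$. Letting $\lambda\to+\infty$ gives $\gamma(u)=0$. This argument is equally valid in $A_{\mathcal U}$.

Now let $x\in A$ be any unit vector, and let $0<\varepsilon<1$. Apply Lemma **1.8** to $G(z)=\|x+\varepsilon z\|^2$. We obtain $z_n,y_n$ in the unit ball with $\|y_n\|\ge\kappa$ and $\Delta(x+\varepsilon z_n,\varepsilon y_n)\to0$. In $A_{\mathcal U}$, the classes $u$ of $(x+\varepsilon z_n)$ and $w$ of $(\varepsilon y_n)$ satisfy
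$$\|u-x\|\le\varepsilon,\qquad w\ne0,\qquad\|u\pm w\|=\|u\|.$$
Hence $\gamma(u/\|u\|)=0$. Since $\gamma$ is continuous on the unit sphere of $A_{\mathcal U}$ and $\varepsilon$ is arbitrary, $\gamma(x)=0$. $\square$

**Lemma 3.5.** *Let $A$ be complete, and let $a$ be a monomial of degree $i\ge2$. Suppose that, for every $x\ne0$, the vectors $x,a(x)$ form an orthogonal basis of a rigid plane. Then $A$ is strictly convex.*

**Proof.** Let $\varphi$ be a support functional at a unit vector $u$, and let $h\in F(u)$ be a unit vector. For small $t$, the map $z\mapsto h-t\,a(z)$ is a contraction of the ball of radius $2$. Its fixed point $z$ satisfies $h=z+t\,a(z)$ and
$$z=h-t\,a(h)+t^2g(h)+O(t^3),\qquad\text{where } g(h)=a'_h\big(a(h)\big).$$
The map $g$ is a homogeneous polynomial of degree $2i-1$.

The vector $h$ lies in the rigid plane with orthogonal basis $z,a(z)$. Thus $1=\|z\|^2+t^2\|z\|^{2i}$, and
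$$\varphi(z)=(z|h)\,\varphi(h)=\|z\|^2\varphi(h)=\big(1-t^2+O(t^4)\big)\varphi(h).$$
Comparing coefficients of $t^2$ gives $\varphi(g(h))=-\varphi(h)$. By homogeneity,
$$\varphi(g(h))=-\|h\|^{2i-2}\,\varphi(h)\qquad\text{for all }h\in F(u).$$

Take $h=u+\mu w$ with $w\in W(u)$, so that $\varphi(h)=1$. Then $\|u+\mu w\|^{2i-2}$ is a polynomial function of $\mu\in\mathbb R$. It equals $1$ near $\mu=0$, hence everywhere. This forces $w=0$. $\square$

**Proposition 3.6.** *If $A$ satisfies (I), (II) or (III), then $A$ is uniformly convex.*

**Proof.** By Note **1.2**, it suffices to prove that every complete absolute-valued algebra satisfying the identity is strictly convex. Suppose that $A$ is such an algebra and is not strictly convex. Then Lemma **3.4** applies.

1. For (I), its conclusion is the hypothesis of Lemma **3.5**. This is a contradiction.

2. For (II), the vectors $x^2x$ and $xx$ form an orthogonal basis of a rigid plane. By Lemma **3.3**, so do $x^2$ and $x$. Lemma **3.5** again gives a contradiction.

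3. For (III), let $\|x\|=1$ and $s=x^2$. Applying Lemma **3.4** to $x$ and to $s$, we get $\|s\pm s^2\|=\sqrt2$ and $\|s^2-(s^2)^2\|=\sqrt2$. But $s$ commutes with $s^2$, so $s^2-(s^2)^2=(s+s^2)(s-s^2)$ has norm $2$. $\square$

### 3.2. Existence of the inner product

**Lemma 3.7.** *If $A$ is strictly convex and satisfies (3.1), then $\|\cdot\|^2$ is of class $C^\infty$ on a dense open subset of $A$.*

**Proof.** Put $r=\deg a-\deg c>0$, and write $a$ for $a(x)$, and so on. By Lemma **1.6** and homogeneity,
$$ad+\|x\|^{2r}\,cb\in\mathbb R\,ab\qquad(x\in A).$$

Suppose first that $a$ and $c$ are independent at some point $x_0$. Then so are $ab$ and $cb$. Choose a continuous alternating bilinear form $\omega$ with $\omega(cb,ab)\ne0$ at $x_0$. For all $x$ we have
$$\|x\|^{2r}\,\omega(cb,ab)=\omega(ab,ad).$$

Otherwise $a=\pm\|x\|^rc$ for every $x$. Then $\|x\|^{2r}f(c)^2=f(a)^2$ for every continuous linear form $f$, and we choose $f$ so that $f(c)$ is not identically zero.

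In both cases $\|x\|^{2r}Q(x)=P(x)$, where $P,Q$ are continuous homogeneous polynomials of positive degree and $Q\not\equiv0$. The set $\{Q\ne0\}$ is open and dense. On it, $P/Q>0$ and $\|x\|^2=(P/Q)^{1/r}$. $\square$

**Proposition 3.8.** *If $A$ is uniformly convex and satisfies (3.1), then $A$ is pre-Hilbert.*

**Proof.** Suppose not. Let $\mathcal Q$ be the set of continuous nonnegative quadratic forms on $A$, directed by the pointwise order. By Lemma **1.7**, for each $\alpha\in\mathcal Q$ there is a unit vector $y_\alpha$ with $\alpha(y_\alpha)\le1$.

Call a bounded net $h=(h_\alpha)$ *negligible* if $q(h_\alpha)\to0$ for every $q\in\mathcal Q$. The net $y=(y_\alpha)$ is negligible, since $q(y_\alpha)\le1/n$ for $\alpha\ge nq$. So is $Ty$ for every $T\in BL(A)$. Fix an ultrafilter refining the order filter of $\mathcal Q$, and put $|k|=\lim\|k_\alpha\|$ for every bounded net $k$.

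Let $u,v_1,\dots,v_n$ be unit vectors, let $k$ be a bounded net, and let $h_1,\dots,h_n$ be negligible nets. We claim that
$$\Big|uk+\sum h_iv_i\Big|\ge|k|\qquad\text{and}\qquad\Big|ku+\sum v_ih_i\Big|\ge|k|.\tag{3.2}$$
Let $u'$ belong to the open set of Lemma **3.7**. Then $q(h)=\lim_{t\to0}t^{-2}\Delta(u',th)$ defines an element of $\mathcal Q$. Apply Lemma **2.1** to $tk_\alpha$ and $th_{i,\alpha}$, divide by $t>0$, and let $t\to0$. We get
$$\Big\|u'k_\alpha+\sum h_{i,\alpha}v_i\Big\|\ge(1-\varepsilon)\|u'\|\,\|k_\alpha\|-C\sum q(h_{i,\alpha})^{1/2}.$$
Take the limit in $\alpha$, and then let $\varepsilon\to0$ and $u'\to u$. This proves the first inequality of (3.2). The second is the same statement for the opposite algebra.

Fix a unit vector $x$. Write $m$ for $m(x)$ and $m'$ for $m'_x$. For a product of two monomials we have
$$(m_1m_2)'y=\xi_1+\xi_2,\qquad\xi_1=(m_1'y)\,m_2,\qquad\xi_2=m_1\,(m_2'y),$$
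and $|\xi_i|=|m_i'y|$. By (3.2), $|\xi_1+\xi_2|\ge\max(|\xi_1|,|\xi_2|)$. By induction, $|m'y|\ge1$ for every monomial $m$.

The inequality for $|\xi_1+\xi_2|$ is strict. Indeed, (3.2) also gives $|\xi_1+\frac12\xi_2|\ge|\xi_1|$. If $|\xi_1+\xi_2|=|\xi_1|$, uniform convexity would force $|\xi_2|=0$, whereas $|\xi_2|\ge1$. The same holds with the indices exchanged. Since $c$ is a proper subword of $a$, it follows that
$$|a'y|>|c'y|.$$

On the other hand, differentiating (3.1) gives
$$(a'y)\,b+a\,(b'y)-c\,(d'y)=(c'y)\,d.$$
By the second inequality of (3.2), $|a'y|\le|c'y|$. This is a contradiction. $\square$

**Theorem 3.9.** *Let $A$ be an absolute-valued algebra such that $A$ or its opposite satisfies (I), (II) or (III). Then $A$ is pre-Hilbert. This applies to each of the eight identities $(x^p,x^q,x^r)=0$, $p,q,r\in\{1,2\}$.*

**Proof.** Combine Propositions **3.6** and **3.8**. The identities with $p=1$ are of type (I), and those with $r=1$ are of type (I) in the opposite algebra. The remaining two, $(x^2,x,x^2)=0$ and $(x^2,x^2,x^2)=0$, are of types (II) and (III). $\square$

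**Corollary 3.10.** *An absolute-valued complex algebra which has a nonzero central element, or which satisfies one of the identities of Theorem **3.9**, is isomorphic to $\mathbb C$.*

**Proof.** By Theorems **2.7** and **3.9**, the parallelogram law holds. So the norm comes from a Hermitian inner product, and polarization gives $\langle xy,x'y'\rangle=\langle x,x'\rangle\langle y,y'\rangle$. Hence $xy=x'y'\ne0$ implies that $x$ and $x'$ are proportional. If $a\neq0$ is central, it follows that $A=\mathbb Ca$.

In the other case we may assume that (3.1) holds. Then $a(x)$ and $c(x)$ are proportional. So $|f(a(x))|=\|x\|^r|f(c(x))|$ for every complex linear form $f$, where $r=\deg a-\deg c$. Suppose that $e_1,e_2$ are orthonormal. Choose $f$ with $f(c(e_1))\ne0$ and put $x=e_1+\zeta e_2$. Then $\log(1+|\zeta|^2)$ is harmonic near $\zeta=0$, which is false. So $A$ has complex dimension one. $\square$

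### 3.3. Classification theorem

The next lemma extends the known existence of idempotents under $(x,x,x)=0$ ([CR 14], Proposition 2.8.85).

**Lemma 3.11.** *If $A$ satisfies $(x^2,x^2,x^2)=0$, then $A$ contains a nonzero idempotent.*

**Proof.** By Theorem **3.9**, $A$ is pre-Hilbert. Let $s$ be a square of norm one. If $s^2=\pm s$, then $\pm s$ is idempotent.

Otherwise $s$ and $s^2$ span a plane of pairwise commuting elements. An orthonormal basis $p,p'$ of this plane satisfies $p'^2=-p^2$, by Lemma **1.6**. So the function $z\mapsto(z^2|(z^2)^2)$ takes opposite values at $p$ and $p'$, and it vanishes at some unit vector $z$. For $t=z^2$, the unit vectors $t$ and $t^2$ commute and are orthogonal. Hence $(t^2)^2=-t^2$, and $-t^2$ is idempotent. $\square$

**Theorem 3.12.** *For an absolute-valued real algebra $A$, the following are equivalent.*

1. *$A$ satisfies $(x,x^2,x)=(x^2,x^2,x^2)=0$.*
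2. *$A$ satisfies $(x,x,x)=0$.*
3. *$A$ is isomorphic to $\mathbb R,\mathbb C,\mathbb H,\mathbb O,\overset{*}{\mathbb C},\overset{*}{\mathbb H},\overset{*}{\mathbb O}$ or $\mathbb P$.*

**Proof.** 2) $\Leftrightarrow$ 3) is the theorem of [Ra 26]. It also follows from Theorems **3.9** and **1.4**.

2) $\Rightarrow$ 1). Linearizing $(x,x,x)=0$ gives $[x^2,y]+[xy+yx,x]=0$. Taking $y=x^2$ yields $(x,x^2,x)=0$. The other identity is immediate.

1) $\Rightarrow$ 2). We may assume that $A$ is complete. By Theorem **3.9** it is a Hilbert space, and by Lemma **3.11** it has a nonzero idempotent $e$. Put $L=L_e$, $R=R_e$, $V=L+R$ and $D=L-R$. Differentiating $(x^2,x^2,x^2)=0$ and $(x,x^2,x)=0$ at $e$ gives respectively
$$DV(V-I)=0\qquad\text{and}\qquad L^2-R^2-D+(LR-RL)V=0.$$
We have $2(L^2-R^2)=DV+VD$ and $2(LR-RL)=DV-VD$. So the second equality reads $(2D+DV-VD)(V-I)=0$. Using the first, we obtain
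$$(2I-V)\,D\,(V-I)=0.$$

Let $k=(V-I)y$ and $\zeta=Dk$. Then $L\zeta+R\zeta=2\zeta$, so $L\zeta=R\zeta=\zeta$ by strict convexity. Since $L$ and $R$ preserve inner products,
$$\|\zeta\|^2=(L\zeta|Lk)-(R\zeta|Rk)=0.$$
Therefore $V-I$ maps $A$ into $Z=\ker D$. On $Z$ we have $V=2L$, so $L(Z)\subseteq Z$.

We now argue on $Z$ as Ramírez does ([Ra 26], Lemma 3.4 and Proposition 3.5). Let $y\in Z$ be a unit vector orthogonal to $e$. Then $Ly$ is another such vector, and Lemma **1.6** gives $y^2=(Ly)^2=-e$. The equality $(y,y^2,y)=0$ now says that $Ly$ commutes with $y$. Hence $(Ly-y)(Ly+y)=0$, that is, $Ly=\pm y$. Since also $Le=e$, we have $L^2=I$ on $Z$.

Thus $V$ is bijective on $Z$, and it induces the identity on $A/Z$. So $V$ is invertible in $BL(A)$. But $V$ is the derivative of $x\mapsto x^2$ at $e$. By the inverse function theorem, every element near $e$ is a square. Consequently the polynomial map $x\mapsto(x,x,x)$ vanishes near $e$, and therefore on all of $A$. $\square$

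**Remark 3.13.** The identity $(x,x^2,x)=0$ cannot be omitted from Theorem **3.12**, since there are infinite-dimensional absolute-valued algebras satisfying $(x^2,y,x^2)=0$ [ChR 08]. We do not know whether $(x,x^2,x)=0$ alone implies finite dimension. Theorem **3.9** reduces this question to the pre-Hilbert case, but does not answer it. $\square$

## Summary

We prove that every absolute-valued real algebra with a nonzero central element is an inner product space, and we describe all such algebras. More generally, when the absolute value does not come from an inner product, any nonzero left multiplication and any nonzero right multiplication generate a free associative algebra. Each of the eight identities $(x^p,x^q,x^r)=0$ also forces an inner product. As an application, exactly eight absolute-valued real algebras satisfy $(x,x^2,x)=(x^2,x^2,x^2)=0$, and all are finite-dimensional.

**Keywords.** Absolute-valued algebra, central element, inner product, multiplication operator, free associative algebra, uniform convexity, associator identity.

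## References

[A 47] A. A. Albert, *Absolute valued real algebras.* Ann. of Math. **48** (1947), 495–501.

[Be 76] B. Beauzamy, *Opérateurs uniformément convexifiants.* Studia Math. **57** (1976), 121–139.

[CR 14] M. Cabrera García and Á. Rodríguez Palacios, *Non-associative normed algebras, Vol. 1.* Encyclopedia Math. Appl. **154**, Cambridge University Press (2014).

[ChR 08] A. Chandid and A. Rochdi, *A survey on absolute valued algebras satisfying $(x^i,x^j,x^k)=0$.* Int. J. Algebra **2** (2008), 837–852.

[ChRR] A. Chandid, M. I. Ramírez and A. Rochdi, *On finite-dimensional absolute-valued algebras satisfying $(x^p,x^q,x^r)=0$.* arXiv:1002.2352.

[DDR 16] K. Diaby, O. Diankha and A. Rochdi, *Pre-Hilbert absolute-valued algebras satisfying $(x,x^2,x)=(x^2,y,x^2)=0$.* Int. J. Algebra **10** (2016), 437–450.

[Elm 83] M. L. El-Mallah, *Sur les algèbres absolument valuées qui vérifient l'identité $(x,x,x)=0$.* J. Algebra **80** (1983), 314–322.

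[Elm 87] M. L. El-Mallah, *On finite dimensional absolute valued algebras satisfying $(x,x,x)=0$.* Arch. Math. **49** (1987), 16–22.

[Elm 90] M. L. El-Mallah, *Absolute valued algebras containing a central idempotent.* J. Algebra **128** (1990), 180–187.

[Jam 72] R. C. James, *Some self-dual properties of normed linear spaces.* Ann. of Math. Studies **69** (1972), 159–175.

[Jat 69] A. V. Jategaonkar, *Ore domains and free algebras.* Bull. London Math. Soc. **1** (1969), 45–46.

[KRR 97] A. Kaidi, M. I. Ramírez and Á. Rodríguez Palacios, *Absolute-valued algebraic algebras are finite-dimensional.* J. Algebra **195** (1997), 295–307.

[Mo] A. Moutassim, *On absolute valued algebras containing a central algebraic element.* (Cited from memory, for attribution only. No proof here depends on it.)

[Pi 75] G. Pisier, *Martingales with values in uniformly convex spaces.* Israel J. Math. **20** (1975), 326–350.

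[Ra 26] M. I. Ramírez Álvarez, *Third-power associative absolute-valued real algebras are finite-dimensional.* arXiv:2612.06523.

[Rod 92] Á. Rodríguez Palacios, *One-sided division absolute valued algebras.* Publ. Mat. **36** (1992), 925–954.

[Rod 04] Á. Rodríguez Palacios, *Absolute-valued algebras, and absolute-valuable Banach spaces.* Advanced Courses of Mathematical Analysis I, World Scientific (2004), 99–155.

[Sc 52] I. J. Schoenberg, *A remark on M. M. Day's characterization of inner-product spaces and a conjecture of L. M. Blumenthal.* Proc. Amer. Math. Soc. **3** (1952), 961–964.

[Ur 61] K. Urbanik, *Absolute-valued algebras with an involution.* Fund. Math. **49** (1961), 247–258.

[UW 60] K. Urbanik and F. B. Wright, *Absolute-valued algebras.* Proc. Amer. Math. Soc. **11** (1960), 861–866.
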